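\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\begin{document}

\begin{center}
{\LARGE Random polygons in $su(N)$: an exact solution of the discrete
Filament Equation at large $N$, orthogonal polynomials, and a scaling
function different from that of KPZ}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a random equilateral polygon in $su(N)$ moving by the integrable
discretization of the Filament Equation. For $N=2$ it is a polygon in
$\mathbb R^3$, and its edges form a classical Heisenberg magnet at infinite
temperature. The two-point function of such magnets is widely believed to
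converge, for every $N$, to the Kardar--Parisi--Zhang (KPZ) scaling function.

We compute the two-point function exactly in the limit $N\to\infty$. At each
time it is given by a finite formula involving polynomials orthogonal on the
unit circle. Its long-time limit has dynamical exponent $3/2$ and is
expressed through the second Painlev\'e equation. This limit is not the KPZ
function for any choice of scales: the Tracy--Widom factor of the Baik--Rains
formula is absent from it.
\end{abstract}

\section{Introduction}

This article concerns the motion of a typical solution of the Filament
Equation
\begin{equation}\label{fil}
\gamma_t=\gamma_s\times\gamma_{ss}.
\end{equation}
Grinevich and Schmidt \cite{GS} described closed curves through a
$2\times2$ spectral problem, and used this description to construct closed
finite-gap solutions of (\ref{fil}). They also drew attention to the K\"ahler
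structure found by Millson and Zombro \cite{MZ} on the space of closed curves.
Finite-gap curves are very special points of that phase space. To speak of a
typical curve one needs the Liouville measure, which is available for
equilateral polygons \cite{KM}. Under this measure a long closed polygon
looks locally like a random walk with independent, uniformly distributed
edges.

Equation (\ref{fil}) has an integrable discretization acting on polygons
\cite{Ho,PSW}. Krajnik and Prosen \cite{KP} studied it as a model of a magnet
whose spins are the edges. The equation extends to curves in $su(N)$ with
tangents in a Grassmannian \cite{LP}, and so does its discretization
\cite{KIP}. In this language the displacement of a vertex is the integrated
spin current.

Simulations show that a vertex moves a distance of order $t^{1/3}$ in time
$t$. They also show that the spin correlation function is very close to the
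scaling function $f_{\rm KPZ}$ of the stationary KPZ equation, which was
computed by Baik and Rains \cite{BR} and by Pr\"ahofer and Spohn \cite{PS}.
This was observed for the quantum Heisenberg chain \cite{LZP}, for its
classical versions \cite{DKSD,KP}, and for the $su(N)$ models \cite{KIP}.
Kinetic theory accounts for the exponent and for its independence of the
symmetry group \cite{GV,IDGVW}; see \cite{KUD,UVGD} for recent developments.
The higher cumulants of the current are not those of KPZ \cite{KSIP}.
Nevertheless, the tests in \cite{TTB} found agreement with KPZ for all the
two-point quantities considered, with no adjustable parameter.

This leaves the following problem: compute the scaling function from the
equations of motion, and decide whether it is $f_{\rm KPZ}$. We know of no
magnet of this class for which that has been done. We do it for the $su(N)$
model in the limit $N\to\infty$.

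In Section~\ref{s:exact} we find the mean square displacement at all times
(Theorem~\ref{t:exact}). In Section~\ref{s:limit} we show that its scaling
limit is
\begin{equation}\label{V}
\cV(w)=2\int_{\mathbb R}\big(G(\rho,w)-(\rho-w^2)_+\big)\,d\rho ,
\end{equation}
where $G$ is the Painlev\'e function of Baik and Rains
(Theorem~\ref{t:limit}). The corresponding KPZ quantity is
\begin{equation}\label{VK}
\cV_{\rm KPZ}(w)=2\int_{\mathbb R}\big(F_2(\rho)G(\rho,w)-(\rho-w^2)_+\big)\,d\rho ,
\qquad f_{\rm KPZ}=\tfrac14\cV_{\rm KPZ}'',
\end{equation}
where $F_2$ is the GUE Tracy--Widom distribution function. Thus the Painlev\'e
function of KPZ does appear in the deterministic dynamics, but one factor is
missing. In Section~\ref{s:kpz} we prove that the two functions have the same
exponential rate of decay and different power corrections. Hence no change of
scales identifies them (Theorem~\ref{t:kpz}).

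The limit $N\to\infty$ is taken before $t\to\infty$. We do not determine the
scaling function for fixed $N$, and the case of $\mathbb R^3$ remains open.

The proof combines several known tools. We represent the solution by a
factorization of loops, as in the d'Alembert formula of Krichever \cite{Kr}
and the theory of discrete pseudospherical surfaces \cite{BP}. The averaging
argument is a form of subordination in free probability \cite{V00}. The
asymptotic analysis uses the scattering equations of \cite{GC,BO}. The sums
of orthogonal polynomials that we obtain are of the kind met in stationary
growth models \cite{BR,PS}. The new step is Lemma~\ref{l:step}, which links
these polynomials to the averaged dynamics of the polygon.

\section{Polygons in $su(N)$}\label{s:polygons}

Let $N$ be even. We write $\tr$ for the trace normalized by $\tr1=1$, and put
$\|X\|^2=\tr X^*X$. A {\bf spin} is a matrix $S$ such that
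\begin{equation}\label{spin}
S^*=-S,\qquad S^2=-1,\qquad \tr S=0 .
\end{equation}
The spins form one orbit of $U(N)$. We call the invariant probability measure
on it uniform. For $N=2$ the spins are the unit vectors of
$su(2)=\mathbb R^3$.

A {\bf polygon} is a sequence $\gamma_j\in su(N)$, $j\in\mathbb Z$, whose
edges $\gamma_j-\gamma_{j-1}$ are spins. Fix $\tau>0$. To {\bf flip} a vertex
with incoming edge $S_1$ and outgoing edge $S_2$ means to replace
$(S_1,S_2)$ by $(S_2',S_1')$, where
\begin{equation}\label{flip}
S_i'=Z^{-1}S_iZ,\qquad Z=S_1+S_2-2\tau .
\end{equation}
The matrix $Z^*Z=4\tau^2-(S_1+S_2)^2$ has spectrum in $[4\tau^2,4\tau^2+4]$
and commutes with $S_1$ and $S_2$. So (\ref{flip}) is conjugation by a
unitary matrix, and the $S_i'$ are spins. Since $S_1'+S_2'=S_1+S_2$, the
neighbouring vertices do not move.

One time step consists in flipping all odd vertices and then all even ones.
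For $N=2$ a flip moves the vertex by
\[
\frac{\tau\,S_1\times S_2+\tau^2(S_2-S_1)}{\tau^2+\frac12(1+S_1\cdot S_2)},
\]
which discretizes (\ref{fil}) with time step $\tau$.

Let the initial edges be independent and uniform. We are interested in
\begin{equation}\label{VN}
V_N(k,t)=\E\,\|\gamma_{2k}(t)-\gamma_0(0)\|^2,\qquad k\in\mathbb Z,\quad t=0,1,2,\dots
\end{equation}
The {\bf two-point function} is $C_N(k,t)=\E\tr M_0(0)^*M_k(t)$, where
$M_k=\gamma_{2k}-\gamma_{2k-2}$. Polarization and translation invariance give
\begin{equation}\label{C}
2C_N(k,t)=V_N(k+1,t)-2V_N(k,t)+V_N(k-1,t).
\end{equation}

It is convenient to draw the evolution on $\mathbb Z^2$. Place
$\gamma_{2j}(0)$ at $(j,j)$ and $\gamma_{2j+1}(0)$ at $(j,j+1)$. A flip
replaces two consecutive steps $(0,1),(1,0)$ by $(1,0),(0,1)$. The evolution
therefore assigns a spin to every lattice edge in the half-plane
$\{(i,j):i\ge j\}$, and $\gamma_{2k}(t)$ is placed at $(k+t,k-t)$.

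\begin{lemma}\label{l:burke}
Along any path in this half-plane made of steps $(1,0)$ and $(0,1)$, the
spins are independent and uniform.
\end{lemma}

\noindent Proof of Lemma~\ref{l:burke}.
The map $(S_1,S_2)\mapsto(S_1',S_2')$ commutes with conjugation and sends each
pair to a conjugate pair. Averaging a test function over $U(N)$, we see that
it preserves the product measure. A finite path can be extended so that it
begins and ends on the initial staircase. It is then obtained from the
staircase by finitely many flips. \hfill$\square$

\section{The auxiliary linear problem}\label{s:linear}

\subsection{The zero-curvature representation}

For all $\lambda$ we have
\begin{equation}\label{zc}
(\lambda+\tau+S_1)(\lambda-\tau+S_2)=(\lambda-\tau+S_2')(\lambda+\tau+S_1').
\end{equation}
Indeed, put $X=\tau+S_1$ and $Y=-\tau+S_2$. Then $Z=Y-X^*$ commutes with
$X+Y$, and $YXZ=ZXY$ because $XX^*$ is a scalar.

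We use the constants
\[
l=\sqrt{1+\tau^2}-\tau\in(0,1),\qquad p=\frac{l^2}{1+l^2},\qquad
\kappa=p(1-p)=\frac1{4(1+\tau^2)} .
\]
Substitute $\lambda=\sqrt{1+\tau^2}\,(x+1)/(x-1)$. Up to scalar factors
independent of $S$, the matrices $\lambda-\tau+S$ and $(\lambda+\tau+S)^{-1}$
become
\begin{equation}\label{factors}
U(S)(1+lxS)\quad\mbox{and}\quad U(S)(1+lS/x),\qquad
U(S)=\frac{1-lS}{\sqrt{1+l^2}} .
\end{equation}
The matrix $U(S)$ is unitary. Attach the first matrix in (\ref{factors}) to
the steps $(1,0)$ and the second to the steps $(0,-1)$.

Let $|k|\le t$, and put
\[
m=t+k,\qquad n=t-k,\qquad \mu=p(m+n).
\]
By (\ref{zc}), the product of these matrices along a path from $(0,0)$ to
$(m,-n)$ does not depend on the path. Denote it by $F(x)$. Put
\[
\phi_+(z)=(1+l^2z)^m,\qquad \phi_-(z)=(1+l^2/z)^n,\qquad
\omega=\frac1{\phi_+\phi_-},\qquad \sigma=\frac{\phi_-}{\phi_+}.
\]
Then $F(x)F(\bar x)^*=1/\omega(x^2)$. For $x$ near $1$ let
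$\nu(x)=\omega(x^2)^{1/2}$ and $\hat F=\nu F$. This matrix is unitary for real
$x$. Each factor in (\ref{factors}) is a scalar at $x=1$, and differentiation
gives the Sym formula
\begin{equation}\label{sym}
\hat F(1)=1,\qquad \hat F'(1)=\sqrt\kappa\,\big(\gamma_{2k}(t)-\gamma_0(0)\big).
\end{equation}

\subsection{Gauge transformation and the limit $N\to\infty$}

The spins on the path $(0,-n)\to(0,0)\to(m,0)$ are independent and uniform.
They determine all spins in the rectangle $[0,m]\times[-n,0]$. By Voiculescu's
theorem \cite{V91}, their expected normalized moments converge as
$N\to\infty$ to those of $m+n$ free elements satisfying (\ref{spin}) in a
$C^*$-algebra $\cA$ with a faithful trace $\tr$.

The inverse $Z^{-1}=Z^*(Z^*Z)^{-1}$ can be approximated in norm by polynomials
in $S_1,S_2$, uniformly in $N$. Hence the expected trace of any polynomial in
the spins of the rectangle converges to the trace of the same expression in
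$\cA$. In particular, the limits
\[
V=\lim_{N\to\infty}V_N,\qquad C=\lim_{N\to\infty}C_N,\qquad
P(x,y)=\lim_{N\to\infty}\E\tr F(x)F(\bar y)^*
\]
exist. (For $|k|\ge t$, Lemma~\ref{l:burke} gives $V_N=2|k|$.) The function
$P$ is a Laurent polynomial whose coefficients are real analytic in
$l\in(0,1)$.

Going around the rectangle in the two possible ways, we get
\begin{equation}\label{birk}
F=\Theta_+\Theta_-'=\Theta_-\Theta_+' .
\end{equation}
Here $\Theta_+$ and $\Theta_-$ are the products from the origin to $(m,0)$ and
to $(0,-n)$. The factor $\Theta_+'$ and its inverse are holomorphic for
$|x|\le1$. The factor $\Theta_-'$ and its inverse are holomorphic for
$1\le|x|\le\infty$.

In $\Theta_\pm$ move all the matrices $U(S)$ to the right. This conjugates
each spin by a unitary matrix that depends only on the spins to its left, so
the new spins are again independent and uniform. Thus, in the limit and up to
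constant unitary right factors,
\begin{equation}\label{Theta}
\begin{split}
\Theta_+&=(1+lxS_m)\cdots(1+lxS_1),\\
\Theta_-&=(1+lS_{m+n}/x)\cdots(1+lS_{m+1}/x),
\end{split}
\end{equation}
with free spins $S_1,\dots,S_{m+n}\in\cA$.

\subsection{Orthogonal polynomials}

Write $\langle g\rangle$ for the mean of $g\omega$ over the unit circle. For
$r\ge0$, define a monic polynomial $\pi_r$ of degree $r$, and a polynomial
$\pi_r^*$ of degree at most $r$ with $\pi_r^*(0)=1$, by
\[
\langle z^{-j}\pi_r\rangle=0\quad(0\le j<r),\qquad
\langle z^{-j}\pi^*_r\rangle=0\quad(0<j\le r).
\]
Put $\alpha_r=\pi_r(0)$, and let $\tilde\alpha_r$ be the coefficient of $z^r$
in $\pi_r^*$.

Let $D_r$ be the Toeplitz determinant of $\omega$ of order $r$. Gessel's
Cauchy--Binet expansion \cite{Ge}, applied to $\omega(-z)$, gives
\[
D_r=\sum_{\ell(\beta)\le r}s_\beta^{(m)}s_\beta^{(n)}>0,\qquad
\alpha_rD_r=\sum_{\ell(\beta)\le r}s_\beta^{(m)}s_{\beta+(1^r)}^{(n)}\ge0,
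\]
where $s^{(m)}_\beta$ is the Schur polynomial of $m$ variables equal to $l^2$.
So the polynomials exist and are unique. Exchanging $m$ and $n$ turns
$\pi_r(z)$ into $z^r\pi_r^*(1/z)$, and therefore $\tilde\alpha_r\ge0$ as well.
We have $h_r:=\langle z^{-r}\pi_r\rangle=\langle\pi_r^*\rangle=D_{r+1}/D_r>0$,
and the Szeg\H o recursion
\begin{equation}\label{szego}
\begin{gathered}
\pi_{r+1}=z\pi_r+\alpha_{r+1}\pi_r^*,\qquad
\pi^*_{r+1}=\pi_r^*+\tilde\alpha_{r+1}z\pi_r,\\
h_{r+1}=h_r(1-\alpha_{r+1}\tilde\alpha_{r+1}).
\end{gathered}
\end{equation}
Thus $\pi_r$ and $\pi_r^*$ have nonnegative coefficients. The definitions also
show that
\begin{equation}\label{large}
\pi_r=z^r\phi_-\quad(r\ge n),\qquad \pi_r^*=\phi_+\quad(r\ge m),\qquad
h_r=1\quad(r\ge\min(m,n)).
\end{equation}

From now on $z=x^2$. Put
\[
a_r=x^{-r}\pi_r(x^2),\qquad b_r=x^{-r}\pi_r^*(x^2),\qquad v_r=b_r/x,\qquad v_{-1}=0 .
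\]
These functions satisfy
\begin{equation}\label{dual}
\int_{|x|=1}a_jb_r\,\omega(x^2)\frac{dx}{2\pi ix}=h_r\delta_{jr},\qquad
\int_{|x|=1}v_jb_r\,\omega(x^2)\frac{dx}{2\pi ix}=0 .
\end{equation}
Indeed, each integral either vanishes by parity, or equals
$\langle z^{-(j+r)/2}\pi_j\pi_r^*\rangle$, respectively
$\langle z^{-(j+r+1)/2}\pi_j^*\pi_r^*\rangle$. In the second case apply the
orthogonality of the polynomial with the larger index.

The next lemma shows how one edge of the polygon acts on this system. Primes
refer to the pair $(m+1,n)$.

\begin{lemma}\label{l:step}
Let $S^2=-1$, $c_r=h_r/h_r'$ and $d_r=h'_r/h_{r-1}$, with $d_0=0$. Then for
$r\ge0$
\begin{align}
(1+lxS)\big(a_r+l\alpha'_{r+1}Sv_r\big)&=c_ra_r'+lSa'_{r+1},\label{B}\\
(1+lxS)\big(v_r-ld_rSv_{r-1}\big)&=v_r'+l\tilde\alpha_rSa_r'.\label{A}
\end{align}
\end{lemma}

\noindent Proof of Lemma~\ref{l:step}.
We use $\langle g\rangle=\langle(1+l^2z)g\rangle'$. The polynomial
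$\pi'_{r+1}-z\pi_r$ has degree at most $r$ and satisfies the orthogonality
conditions of $\pi_r^*$. The polynomial $(1+l^2z)\pi_r-l^2\pi'_{r+1}$ has
degree at most $r$ and satisfies those of $\pi'_r$. Hence
\[
\pi'_{r+1}=z\pi_r+\alpha'_{r+1}\pi_r^*,\qquad
(1+l^2z)\pi_r=l^2\pi'_{r+1}+c_r\pi_r' .
\]
It follows that $\pi_r-l^2\alpha'_{r+1}\pi_r^*=c_r\pi'_r$. This identity and
the first one above are the two components of (\ref{B}).

For $r=0$ formula (\ref{A}) is obvious. Let $r\ge1$. The polynomial
$(\pi_r^{*\prime}-\pi_r^*)/z$ satisfies the orthogonality conditions of
$\pi^*_{r-1}$, and $\langle z^{-1}\pi_r^{*\prime}\rangle=l^2h'_r$. Therefore
\[
\pi_r^{*\prime}=\pi_r^*+l^2d_rz\pi^*_{r-1}.
\]
Consequently
$\pi_r^*-d_r\pi^*_{r-1}=\pi_r^{*\prime}-d_r(1+l^2z)\pi^*_{r-1}$. The right
side satisfies the orthogonality conditions of $\pi'_r$, and the left side has
leading coefficient $\tilde\alpha_r$. So
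$\pi_r^*-d_r\pi^*_{r-1}=\tilde\alpha_r\pi_r'$. These are the two components
of (\ref{A}). \hfill$\square$

\section{The mean square displacement at all times}\label{s:exact}

We can now state the exact solution.

\begin{theorem}\label{t:exact}
Let $\tau>0$, $|k|\le t$, $m=t+k$ and $n=t-k$.
\begin{enumerate}
\item For $0<|x|<|y|$,
\begin{equation}\label{P}
P(x,y)=\Big(1-\frac xy\Big)\sum_{r\ge0}\frac{a_r(x)b_r(y)}{h_r}.
\end{equation}
\item The numbers
\[
\Psi_r=\frac{\pi_r(1)\,\pi_r^*(1)}{h_r\,(1+l^2)^{m+n}},\qquad r\ge0,
\]
are the distribution function of a random variable $\mathsf X$ with values in
$\{0,\dots,\max(m,n)\}$. Its mean is $\mu$, and
\begin{equation}\label{Var}
V(k,t)=4(1+\tau^2)\operatorname{Var}\mathsf X .
\end{equation}
\end{enumerate}
\end{theorem}

\noindent Proof of Theorem~\ref{t:exact}.
By (\ref{large}), the series in (\ref{P}) is eventually geometric. Both sides
are therefore real analytic in $l\in(0,1)$, and we may assume that $l$ is
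small, depending on $m$ and $n$.

\medskip
{\it The operators.} Let $H_+$ and $H_-$ be the closed subspaces of $L^2$ on
the circle $|x|=1$ spanned by $x^r$ and by $x^{-r-1}$, $r\ge0$. Let $\Pi$ be
the orthogonal projection onto $H_+$. The map $x^r\mapsto a_r$,
$x^{-r-1}\mapsto v_r$ differs from the identity by a band matrix with entries
$O(l^2)$. Hence $L^2=\mathcal R_{m,n}\oplus\mathcal Q_{m,n}$, where the
summands have Riesz bases $(a_r)$ and $(v_r)$.

We tensor all these spaces with $L^2(\cA)$ without changing notation, and
consider operators in $B(L^2)\otimes\cA$. Elements of $B(L^2)\otimes1$ are
called scalar. An operator is called centred if it is annihilated by
$\mathbf E=\mathrm{id}\otimes\tr$. If $\cA_1$ and $\cA_2$ are free
subalgebras, then an alternating product of centred elements of
$B(L^2)\otimes\cA_1$ and $B(L^2)\otimes\cA_2$ is centred.

By (\ref{birk}), the operator $F\Pi F^{-1}$ is the projection onto
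$\Theta_-H_+$ along $\Theta_+H_-$. We shall prove that
\begin{equation}\label{key}
\mathbf E\big(F\Pi F^{-1}\big)\ \mbox{ is the projection onto }
\mathcal R_{m,n}\mbox{ along }\mathcal Q_{m,n}.
\end{equation}

\medskip
{\it Adding edges one at a time.} We claim that for $0\le j\le m$ the space
\[
(1+lxS_j)\cdots(1+lxS_1)H_-
\]
is the graph of a centred operator $X_j:\mathcal Q_{j,n}\to\mathcal R_{j,n}$
of norm $O(l)$, whose coefficients lie in the algebra generated by
$S_1,\dots,S_j$. For $j=0$ we have $\mathcal Q_{0,n}=H_-$ by (\ref{large}),
and we take $X_0=0$.

Suppose that the claim holds for $j$, and put $S=S_{j+1}$.
Lemma~\ref{l:step} for the pair $(j,n)$ says that
\[
(1+lxS)(g+SK_1g)=J_1g,\qquad (1+lxS)J_2e=e+SK_2e
\]
for $g\in\mathcal R_{j,n}$ and $e\in\mathcal Q_{j+1,n}$. Here
\[
K_1:\mathcal R_{j,n}\to\mathcal Q_{j,n},\qquad
K_2:\mathcal Q_{j+1,n}\to\mathcal R_{j+1,n}
\]
are scalar operators of norm $O(l)$. The operators
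$J_1:\mathcal R_{j,n}\to\mathcal R_{j+1,n}$ and
$J_2:\mathcal Q_{j+1,n}\to\mathcal Q_{j,n}$ are affine functions of $S$ with
scalar coefficients. In the chosen bases they equal $1+O(l)$.

Take a vector $e_0+g$ in the graph, so that $g=X_je_0$. Define $e$ by
$e_0=J_2e+SK_1g$. The correspondence $e_0\leftrightarrow e$ is bijective, and
\[
(1+lxS)(e_0+g)=e+SK_2e+J_1g .
\]
So the new space is the graph of
\[
X_{j+1}=SK_2+\sum_{i\ge0}J_1X_j(SK_1X_j)^iJ_2 .
\]
Expand $J_1$ and $J_2$. Every term becomes an alternating product of centred
elements from two free algebras. Thus $X_{j+1}$ is centred, and the claim
follows.

\medskip
{\it Averaging the projection.} The involution $g(x)\mapsto x^{-1}g(1/x)$
exchanges $H_+$ with $H_-$, $\mathcal R_{m,n}$ with $\mathcal Q_{n,m}$, and
$1+lxS$ with $1+lS/x$. Hence $\Theta_-H_+$ is the graph of a centred operator
$Y:\mathcal R_{m,n}\to\mathcal Q_{m,n}$ of norm $O(l)$, whose coefficients are
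free from those of $X=X_m$. For $g\in\mathcal R_{m,n}$ and
$e\in\mathcal Q_{m,n}$ we obtain
\[
F\Pi F^{-1}(g+e)=(1+Y)(1-XY)^{-1}(g-Xe).
\]
In the Neumann series every nonempty word in $X$ and $Y$ is alternating, and
so is centred. This proves (\ref{key}).

For $0<|x|<1=|y|$, the operator in (\ref{key}) has kernel
$P(x,y)\omega(y^2)/(1-x/y)$. By (\ref{dual}), the projection has kernel
$\sum_ra_r(x)b_r(y)\omega(y^2)/h_r$. This gives (\ref{P}).

\medskip
{\it The variance.} Let $x=e^\xi$ and $y=e^\eta$ be near $1$, and let
$\delta=\xi-\eta$. Put
\begin{gather*}
W(x,y)=\nu(x)\nu(y)P(x,y),\qquad T_r=\nu(x)\nu(y)a_r(x)b_r(y)/h_r,\\
\cG_r(x,y)=\sum_{j=0}^re^{-(r-j)\delta}\,T_j ,
\end{gather*}
with $T_r=\cG_r=0$ for $r<0$. Define $\beta_r$, $\hat a_r$ and $\hat b_r$ by
\[
e^{2\beta_r(x)}=z^r\sigma(z),\qquad \hat a_r=z^{-r}\pi_r/\phi_-,\qquad
\hat b_r=\pi_r^*/\phi_+ ,
\]
with $\beta_r$ real for $x>0$. Then $\nu a_r=e^{\beta_r}\hat a_r$ and
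$\nu b_r=e^{-\beta_r}\hat b_r$. Put $\chi_r=\beta_r(x)-\beta_r(y)$. Induction
using (\ref{szego}) gives the Christoffel--Darboux formula
\begin{equation}\label{CD}
\cG_{r-1}=\frac{e^{\chi_r}\hat a_r(x)\hat b_r(y)-e^{-\chi_r}\hat b_r(x)\hat a_r(y)}
{2h_r\sinh\delta}.
\end{equation}
In particular, $\cG_r$ is symmetric in $x$ and $y$. For $r\ge\max(m,n)$ the
expression (\ref{CD}) equals $\cG^0_{r-1}:=\sinh\chi_r/\sinh\delta$.

Let $R\ge\max(m,n)$. Formula (\ref{P}) and the relation
$T_r=\cG_r-e^{-\delta}\cG_{r-1}$ give
\[
W=\sum_{r\le R}(T_r-e^\delta T_{r-1})
=\cG_R-\cG_{R-1}-4\sinh^2\frac\delta2\,\sum_{r<R}\cG_r .
\]
The second difference of $\cG_r^0$ is $4\sinh^2(\delta/2)\,\cG^0_r$. Therefore,
for every integer $r_0\ge0$,
\begin{equation}\label{W}
W=\frac{\cosh(\chi_{r_0}+\delta/2)}{\cosh(\delta/2)}
-4\sinh^2\frac\delta2\,\Big[\sum_{r<r_0}\cG_r+\sum_{r\ge r_0}(\cG_r-\cG_r^0)\Big].
\end{equation}

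For real $\xi$ the number $W(e^\xi,1)=\tr\hat F(e^\xi)$ is real and
$\hat F(e^\xi)$ is unitary. So this number equals
$1-\frac12\|\hat F(e^\xi)-1\|^2$, and (\ref{sym}) gives
\begin{equation}\label{taylor}
W(e^\xi,1)=1-\tfrac12\kappa V(k,t)\,\xi^2+O(\xi^3).
\end{equation}

The sequence $\Psi_r=T_r(1,1)$ is nondecreasing by (\ref{szego}), and equals
$1$ for $r\ge\max(m,n)$. So it is a distribution function, and
$\cG_r(1,1)=\E(r+1-\mathsf X)_+$. For $y=1$ we have
$\chi_R=(R-\mu)\xi+O(\xi^2)$. Hence $\cG_{R-1}(1,1)=R-\mu$, that is,
$\E\,\mathsf X=\mu$. Finally, compare (\ref{taylor}) with (\ref{W}) for
$r_0=R$. We get
\[
\kappa V=\E\,(R-\mathsf X)(R-\mathsf X+1)-(R-\mu)(R-\mu+1)
=\operatorname{Var}\mathsf X .
\]
This is (\ref{Var}). \hfill$\square$

\begin{remark}
For $n=0$ the variable $\mathsf X$ is binomial and $V=m$, as required by
Lemma~\ref{l:burke}. For $m=n=1$ we have $\Psi_0=(1-l^2)/(1+l^2)$, so
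$V(0,1)=2(1-l^2)$. The same value follows directly from (\ref{flip}), because
the product of two free spins is a Haar unitary.
\end{remark}

\section{The long-time limit}\label{s:limit}

Let $H_\rho$ be the operator on $L^2(0,\infty)$ with kernel
$\Ai(\rho+s+s')$. We recall the following facts from \cite{HM,TW}. We have
$\|H_\rho\|<1$ and $F_2(\rho)=\det(1-H_\rho^2)$. The function
\begin{equation}\label{q}
q(\rho)=\big((1-H_\rho^2)^{-1}\Ai(\rho+\cdot)\big)(0)
\end{equation}
is the Hastings--McLeod solution of $q''=\rho q+2q^3$. It is positive,
$q\sim\Ai$ at $+\infty$, and $q\sim\sqrt{-\rho/2}$ at $-\infty$.

Put $\theta(v)=v^3/3-\rho v$; the dependence on $\rho$ is suppressed. Define
$f$ by the linear system
\begin{equation}\label{f}
\partial_\rho f(\rho,\pm v)=q(\rho)\,e^{\pm\theta(v)}f(\rho,\mp v),\qquad
f(+\infty,\pm v)=1 .
\end{equation}
Up to sign, this is the function $a$ of \cite{BR}, in the normalization of
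\cite{PS}. The function $G$ in (\ref{V}) and (\ref{VK}) is
\begin{equation}\label{G}
G(\rho,w)=\int_{-\infty}^\rho f(\rho',w)f(\rho',-w)\,d\rho' .
\end{equation}
Integration by parts shows that $\cV(w)$ is the variance of the distribution
function $\partial_\rho G$. Likewise, $\cV_{\rm KPZ}(w)$ is the variance of the
Baik--Rains distribution function $\partial_\rho(F_2G)$. Both distributions
have mean $w^2$.

\begin{theorem}\label{t:limit}
Fix $\tau>0$ and put $L=(2\tau t)^{2/3}$. If $t\to\infty$ and $k/L\to w$, then
\[
V(k,t)/L\longrightarrow\cV(w).
\]
Consequently, for every smooth compactly supported function $\varphi$,
\[
\sum_k\varphi(k/L)\,C(k,t)\longrightarrow\frac12\int\varphi''(w)\cV(w)\,dw .
\]
Thus the normalized scaling function of the model is $\frac14\cV''$.
\end{theorem}

Throughout this section $t\to\infty$ and $k/L\to w$. Put
\[
\Lambda=\big(t\kappa(1-2p)\big)^{1/3},\qquad
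\rho=w^2+\frac{r-\mu}\Lambda,\qquad x=e^{-\zeta/2\Lambda}.
\]
Since $1-2p=\tau/\sqrt{1+\tau^2}$, we have $\Lambda^2=\kappa L$. The first
three cumulants of a Bernoulli variable with mean $p$ are $p$, $\kappa$ and
$\kappa(1-2p)$. Taylor expansion therefore gives
\begin{equation}\label{phase}
(1+l^2)^{m-n}z^r\sigma(z)=\exp\big(\theta(w)-\theta(w-\zeta)+o(1)\big),
\end{equation}
uniformly in $r$ and for bounded complex $\zeta$.

\begin{lemma}\label{l:edge}
Uniformly for $\rho$ bounded below and for bounded complex $\zeta$,
\[
\hat a_r(x)-f(\rho,w-\zeta)\to0,\qquad
\hat b_r(x)-f(\rho,\zeta-w)\to0,\qquad h_r\to1 .
\]
In the same range, for every $M$ and all large $t$,
\[
|\hat a_r-1|+|\hat b_r-1|+|h_r-1|\le C_Me^{-M\rho}.
\]
\end{lemma}

\noindent Proof of Lemma~\ref{l:edge}.
Let $s_r$ be the coefficient of $z^{-r}$ in $\sigma$, and let $\tilde s_r$ be
the coefficient of $z^r$ in $1/\sigma$. We first find their asymptotics.

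Consider the circle $z=e^{-\varepsilon+i\vartheta}$ with
$\varepsilon=M/\Lambda$. Put $e_\pm=l^2e^{\pm\varepsilon}$. On this circle
\[
\frac{d\log|\sigma|}{d\cos\vartheta}
=\frac n{e_++e_+^{-1}+2\cos\vartheta}-\frac m{e_-+e_-^{-1}+2\cos\vartheta}
\ge c\,t\varepsilon-C|k| .
\]
The right side exceeds $\Lambda^2$ if $M$ is large. Hence
$|\sigma(z)|\le\sigma(e^{-\varepsilon})e^{-\Lambda^2(1-\cos\vartheta)}$. Apply
(\ref{phase}) and dominated convergence to the Cauchy integral for $s_r$ over
this circle. Exchanging $m$ and $n$ treats $\tilde s_r$. We obtain
\begin{equation}\label{airy}
\Lambda(1+l^2)^{m-n}s_r\to e^{\theta(w)}\Ai(\rho),\qquad
\Lambda(1+l^2)^{n-m}\tilde s_r\to e^{-\theta(w)}\Ai(\rho),
\end{equation}
locally uniformly in $\rho$. Both left sides are bounded by $C_Me^{-M\rho}$
for every large $M$.

Next we express $\alpha_r$ through these coefficients. By orthogonality,
\[
\pi_r\omega=z^rY_+/\phi_++Y_-/\phi_-,
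\]
where $Y_+=\sum_{j\ge0}Y_jz^j$ and $Y_-$ contains only negative powers of $z$.
Thus
\[
\pi_r/\phi_+=z^r\sigma Y_++Y_-,\qquad
z^{-r}\pi_r/\phi_-=Y_++z^{-r}\sigma^{-1}Y_- .
\]
The first left side has no negative powers, and its constant term is
$\alpha_r$. The second has no positive powers, and its constant term is $1$.
Eliminating $Y_-$, we find
\begin{gather*}
\alpha_r=\sum_{j\ge0}s_{r+j}Y_j,\qquad
Y_j=\delta_{j0}+\sum_{j'\ge0}K(j',j)Y_{j'},\\
K(j,j')=\sum_{i\ge1}s_{r+j+i}\,\tilde s_{r+i+j'} .
\end{gather*}
So $\alpha_r$ is the zeroth component of $(1-K)^{-1}(s_{r+j})_{j\ge0}$,
whenever $1-K$ is invertible.

Regard $\Lambda e^{w(j-j')/\Lambda}K(j,j')$ as a step function of
$(j/\Lambda,j'/\Lambda)$. By (\ref{airy}), it converges to the kernel of
$H_\rho^2$ in Hilbert--Schmidt norm, uniformly for $\rho$ bounded below. Hence
the resolvents exist and converge. Substituting the solution back into its
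equation gives convergence of the zeroth component. By (\ref{q}), we conclude
that (\ref{airy}) and the accompanying bounds hold with
$\alpha_r,\tilde\alpha_r,q$ in place of $s_r,\tilde s_r,\Ai$, for $\rho$
bounded below.

Finally, (\ref{szego}) and (\ref{large}) give
\begin{gather*}
\hat a_r=1-\sum_{j>r}\alpha_jz^{-j}\sigma^{-1}\hat b_{j-1},\qquad
\hat b_r=1-\sum_{j>r}\tilde\alpha_jz^j\sigma\,\hat a_{j-1},\\
h_r=\prod_{j>r}(1-\alpha_j\tilde\alpha_j)^{-1}.
\end{gather*}
By (\ref{phase}), the coefficients of this Volterra system, multiplied by
$\Lambda$, converge to $qe^{\pm\theta(w-\zeta)}$. They are bounded by
$C_Me^{-M\rho}$ for every $M$. The iteration series therefore converges
termwise, with a summable majorant, to that of (\ref{f}). The estimates for
$h_r$ follow from $\alpha_j\tilde\alpha_j\le C_M\Lambda^{-2}e^{-M\rho_j}$,
where $\rho_j$ is the value of $\rho$ at $r=j$. \hfill$\square$

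\medskip
Put $A(v)=e^{-\theta(v)/2}f(\rho,v)$ and $B(v)=e^{\theta(v)/2}f(\rho,-v)$. Let
$y=e^{-\zeta'/2\Lambda}$, $v=w-\zeta$ and $v'=w-\zeta'$. By (\ref{CD}) and
Lemma~\ref{l:edge},
\begin{equation}\label{Glim}
\Lambda^{-1}\cG_r(x,y)\to\cG(\rho;v,v'):=\frac{B(v)A(v')-A(v)B(v')}{v'-v}.
\end{equation}
Moreover,
\begin{equation}\label{right}
\Lambda^{-1}|\cG_r-\cG^0_r|\le Ce^{-\rho}\qquad(r\ge\mu-1).
\end{equation}
Both statements hold uniformly for bounded complex $\zeta,\zeta'$, and
(\ref{Glim}) holds locally uniformly in $\rho$. The diagonal $\zeta=\zeta'$ is
included by the maximum principle.

To control the sums in (\ref{W}) for $r$ far below $\mu$, we use the positivity
that comes from the polygon.

\begin{lemma}\label{l:normal}
The functions $\zeta\mapsto W(e^{-\zeta/2\Lambda},1)$ are uniformly bounded on
the disc $|\zeta|\le1$.
\end{lemma}

\noindent Proof of Lemma~\ref{l:normal}.
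First let $k=0$, and take $r_0=\lfloor\mu\rfloor$. Then $b_j(x)=a_j(1/x)$ and
$\nu(x)=\nu(1/x)$, and all coefficients are real. Hence
\[
\mathcal H_r(x):=\cG_r(x,1/\bar x)=\sum_{j\le r}|x|^{-2(r-j)}\,|\nu(x)a_j(x)|^2/h_j .
\]
The symmetry of $\cG_r$ gives $\mathcal H_r(x)=\mathcal H_r(1/x)$. For
$|x|\le1$ we have $\mathcal H_{r-1}\le|x|^2\mathcal H_r$. The Cauchy--Schwarz
inequality and (\ref{Glim}) now give, for $r\le r_0$ and $|\zeta|\le2$,
\[
|\cG_r(x,\bar x)|\le\big(\mathcal H_r(x)\mathcal H_r(1/x)\big)^{1/2}
\le C\Lambda\,e^{-|\operatorname{Re}\zeta|(r_0-r)/\Lambda}.
\]
Insert this and (\ref{right}) into (\ref{W}). We get
\[
\|\hat F(x)\|^2=W(x,\bar x)\le C/|\operatorname{Re}\zeta| .
\]
The logarithm of the left side is subharmonic, and
$\log|\operatorname{Re}\zeta|$ is locally integrable. So $\|\hat F(x)\|$ is
uniformly bounded for $|\zeta|\le1$.

For general $k$, return to finite $N$ and write $\hat F=\hat F_0\Phi$. Here
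$\hat F_0$ corresponds to $(t,-t)$, and $\Phi$ is the normalized product along
a staircase from $(t,-t)$ to $(t+k,k-t)$. By Lemma~\ref{l:burke}, $\Phi$ has
$2|k|$ independent factors. For each factor $\Phi_j$ the matrix
$\E\,\Phi_j^*\Phi_j$ is the scalar
\[
\frac{1+l^2|x|^{\pm2}}{|1+l^2x^{\pm2}|}=1+O(\Lambda^{-2}).
\]
Since $k=O(\Lambda^2)$, we have $\E\|\Phi\|^2\le C$. Therefore
$|\E\tr\hat F|^2\le C\,\E\|\hat F_0\|^2$. It remains to let $N\to\infty$.
\hfill$\square$

\medskip
\noindent Proof of Theorem~\ref{t:limit}.
By (\ref{taylor}), Lemma~\ref{l:normal} and Cauchy's estimates,
\begin{equation}\label{one}
W(e^{-\zeta/2\Lambda},1)=1-\frac{V(k,t)}{8L}\,\zeta^2+O(\zeta^3),
\qquad|\zeta|\le\tfrac12,
\end{equation}
where the error is uniform in $t$.

Now fix a real $\zeta>0$, and take $y=1$ and $r_0=\lfloor\mu\rfloor$ in
(\ref{W}). All $T_r$ are nonnegative, so $0\le\cG_{r-1}\le x\,\cG_r$. Hence
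\[
0\le\cG_r\le C\Lambda\,e^{-\zeta(r_0-r)/2\Lambda}\qquad(r\le r_0).
\]
Together with (\ref{Glim}) and (\ref{right}), this justifies the passage to
the limit in (\ref{W}). Put $E(\rho)=\frac12(\theta(w)-\theta(w-\zeta))$ and
$\cG=\cG(\rho;w-\zeta,w)$. The limit is
\begin{equation}\label{two}
\cosh E(w^2)-\frac{\zeta^2}4\left[\int_{-\infty}^{w^2}\cG\,d\rho
+\int_{w^2}^\infty\Big(\cG+\frac{2\sinh E}\zeta\Big)d\rho\right].
\end{equation}

It remains to expand (\ref{two}) as $\zeta\to0$. By (\ref{f}),
\[
\partial_\rho A=\tfrac v2A+qB,\qquad \partial_\rho B=qA-\tfrac v2B .
\]
For real $v$, the functions $A$ and $B$ are nonnegative by
Lemma~\ref{l:edge}. So $\partial_\rho(A+B)\ge(q-|v|/2)(A+B)$. Thus they decay
faster than any exponential as $\rho\to-\infty$, locally uniformly in $v$.
The same equations give $\partial_\rho\cG=\frac\zeta2\cG+A(w-\zeta)B(w)$.
Therefore
\[
\cG=\int_{-\infty}^\rho e^{\zeta(\rho-\rho')/2}\,
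\big[A(w-\zeta)B(w)\big](\rho')\,d\rho' .
\]
As $\zeta\to0$ this tends to $G(\rho,w)$, with an integrable majorant on
$(-\infty,w^2]$. The second integrand in (\ref{two}) tends to
$G-(\rho-w^2)$, and it is dominated by (\ref{right}). Finally,
$E(w^2)=O(\zeta^2)$. So (\ref{two}) equals $1-\cV(w)\zeta^2/8+o(\zeta^2)$.

Comparison with (\ref{one}) proves that $V/L\to\cV(w)$. Since the sequence $k$
was arbitrary, the convergence is locally uniform in $w$. The statement about
$C$ now follows from (\ref{C}) by summation by parts. \hfill$\square$

\section{Comparison with the KPZ scaling function}\label{s:kpz}

Formulas (\ref{V}) and (\ref{VK}) show at once that
\[
\cV(w)-\cV_{\rm KPZ}(w)=2\int(1-F_2)\,G\,d\rho>0 .
\]
This alone does not settle the question, because the KPZ hypothesis leaves the
unit of length free. We remove that freedom by computing the tails.

\begin{theorem}\label{t:kpz}
As $w\to+\infty$,
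\begin{align}
\cV(w)-2w&\sim\frac{81\sqrt3}{32\pi}\,w^{-5}e^{-8w^3/27},\label{tail1}\\
\cV_{\rm KPZ}(w)-2w&\sim\frac{2187\sqrt3}{64\pi}\,w^{-8}e^{-8w^3/27}.\label{tail2}
\end{align}
There are no constants $c_1,c_2>0$ such that
$\frac14\cV''(w)=c_1f_{\rm KPZ}(c_2w)$ for all $w$.
\end{theorem}

\noindent Proof of Theorem~\ref{t:kpz}.
We use the representation of $G$ proved by Ferrari and Spohn \cite{FS}. For
$w>0$ and $H=H_\rho$, it reads
\begin{equation}\label{FS}
G=G_1+e^{-\theta(w)}\big(\psi,H(1-H^2)^{-1}\psi\big),
\end{equation}
where $(\cdot,\cdot)$ is the scalar product of $L^2(0,\infty)$ and
\begin{gather*}
G_1=e^{-\theta(w)}\int_0^\infty se^{-ws}\Ai(\rho-s)\,ds,\\
\psi(s')=\int_0^\infty e^{-ws}\Ai(\rho+s'-s)\,ds .
\end{gather*}
Put $G_3=e^{-\theta(w)}(\psi,H\psi)$, and write $\|H\|_2$ for the
Hilbert--Schmidt norm.

\medskip
{\it Discarding the higher terms.} We have $|\Ai(\rho)|\le Ce^{\theta(c)}$ for
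all real $\rho$ and all $c\ge0$. Hence, for $1\le c\le w-1$,
\begin{equation}\label{bounds}
\|H\|_2+\|\psi\|+e^{\theta(w)}|G_1|\le Ce^{\theta(c)} .
\end{equation}
For $\rho\ge0$, the norm $\|H\|$ is bounded away from $1$, the norm $\|H\|_2$
is bounded, and $F_2=1-\|H\|_2^2+O(\|H\|_2^4)$. So both
\[
G-G_1-G_3\qquad\mbox{and}\qquad F_2G-G_1-G_3+\|H\|_2^2G_1
\]
are $O(e^{5\theta(c)-\theta(w)})$. Choose $c=(w+1)/5$. Their integrals over
$\rho\ge0$ are then at most $\exp(-\frac8{25}w^3+O(w^2))$.

For $\rho\le0$, use (\ref{bounds}) with $c=1$. It shows that $G_1$, $G_3$ and
$\|H\|_2^2G_1$ have integrals $O(e^{-w^3/3})$ over this half-line. The same is
true of $G$ and $F_2G$, because (\ref{f}) gives $0\le f\le1$ and
\[
f(\rho,-w)\le\int_{-\infty}^\rho q(\rho')\,e^{w\rho'-w^3/3}\,d\rho' .
\]

Next, $\partial_\rho^2G_1=e^{-\theta(w)}\Ai(\rho)$. Since
$\int e^{w\rho}\Ai(\rho)\,d\rho=e^{w^3/3}$, this signed density has mass $1$,
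mean $w^2$ and variance $2w$. Hence
$2\int(G_1-(\rho-w^2)_+)\,d\rho=2w$. Up to errors
$\exp(-\frac8{25}w^3+O(w^2))$, we have proved that
\begin{equation}\label{third}
\cV-2w=2\int_{\mathbb R}G_3\,d\rho,\qquad
\cV_{\rm KPZ}-2w=2\int_{\mathbb R}\big(G_3-\|H\|_2^2G_1\big)\,d\rho .
\end{equation}

\medskip
{\it The main terms.} Each integrand in (\ref{third}) contains three Airy
functions. Represent them by $\Ai(\rho)=\frac1{2\pi i}\int e^{\theta(z)}dz$,
using the lines $z_j=w/3+iu_j$. The functions $G_3$ and $\|H\|_2^2G_1$ become
triple integrals of $e^{\theta(z_1)+\theta(z_2)+\theta(z_3)-\theta(w)}$ against
\[
\frac1{(w-z_1)(z_1+z_2)(z_2+z_3)(w-z_3)}\qquad\mbox{and}\qquad
\frac1{(z_1+z_2)^2(w-z_3)^2}
\]
respectively. By Fourier inversion, integration over $\rho$ imposes
$u_1+u_2+u_3=0$. Put $Y_j=(2w/3-iu_j)^{-2}$. The two weights become $Y_1Y_3$
and $Y_3^2$. Each integral in (\ref{third}) therefore has the form
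\[
\frac{e^{-8w^3/27}}{4\pi^2}\int_{\mathbb R^2}
\exp\Big(-\frac w3\sum u_j^2-\frac i3\sum u_j^3\Big)\,\Omega\;du_1du_2 .
\]
In the first integral $\Omega=Y_1Y_3$. In the second, after symmetrization,
$\Omega=-\frac16\sum_{i<j}(Y_i-Y_j)^2$.

Rescale $u_j$ by $w^{-1/2}$ and apply dominated convergence. To leading order
the two weights are
\[
\Big(\frac3{2w}\Big)^4\qquad\mbox{and}\qquad 2\Big(\frac3{2w}\Big)^6\sum u_j^2 .
\]
The Gaussian weight has total mass $\sqrt3\,\pi/w$, and the mean of
$\sum u_j^2$ with respect to it is $3/w$. Since $8/27<8/25$, this proves
(\ref{tail1}) and (\ref{tail2}).

\medskip
{\it No rescaling.} Both $\cV$ and $\cV_{\rm KPZ}$ are even and equal
$2|w|+o(1)$ at infinity. If the stated relation held, integrating twice would
give $\cV(w)=c\,\cV_{\rm KPZ}(w/c)$ with $c=1/c_2$. The exponentials in
(\ref{tail1}) and (\ref{tail2}) force $c=1$. This contradicts
$\cV>\cV_{\rm KPZ}$. \hfill$\square$

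\begin{remark}
The theorems have the following consequence for finite $N$. Suppose that for
infinitely many $N$ the functions $V_N/L$ converge as $t\to\infty$ to
rescalings $c_N\cV_{\rm KPZ}(w/c_N)$. Then this convergence cannot be uniform
in $N$. Otherwise we could exchange the two limits. The value at $w=0$ would
force $c_N$ to converge, and $\cV$ would be a rescaling of $\cV_{\rm KPZ}$.

We expect that the scaling function differs from $f_{\rm KPZ}$ for every $N$,
including $N=2$. We have not proved this.
\end{remark}

\end{document}
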